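\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,width=14.66cm,top=2.52cm,bottom=2.52cm]{geometry}
\usepackage{hyperref}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{comp}}
\newcommand{\At}{\tilde{A}_{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Mourre theory for analytically fibered operators by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998 G\'erard and Nier proposed a conjugate operator for an analytically
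fibered Hamiltonian $H_{0}$. Its second commutator with $H_{0}$ can be
unbounded. In 2023 they corrected the construction, and obtained bounded
commutators of all orders and a Mourre estimate on small energy intervals. We
give a short proof of their theorem: it is enough to average the operator of
1998 over finitely many unitaries which act in the fibers and commute with
$H_{0}$. The average keeps the Mourre estimate on the whole interval, so the
statement of 1998 is also recovered in its original form.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Following G\'erard and Nier \cite{GeNi,GeNiRev}, a self-adjoint operator
$$
H_{0}=\int_{M}^{\oplus}H_{0}(k)\,dv(k)\quad\text{in}\quad L^{2}(M;\F)
$$
is called analytically fibered under the following assumptions.
\begin{enumerate}[(i)]
\item The base $M$ is a real analytic manifold of dimension $d$. In a chart,
  $dv=e^{2V(k)}dk$ with $V$ real analytic.
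\item $\F$ is a real analytic Hilbert bundle over $M$ with typical fiber
  $\mathcal{H}'$. Local trivializations are taken unitary in each fiber.
\item Each $H_{0}(k)$ is self-adjoint in $\F_{k}$. The resolvent
  $R(k)=(H_{0}(k)+i)^{-1}$ is compact, and real analytic in $k$ for the
  operator norm.
\item The function $(k,\lambda)\mapsto\lambda$ is proper on
  $\Sigma=\{(k,\lambda)\in M\times\rz\,,\ \lambda\in\Spec H_{0}(k)\}$.
\end{enumerate}
Thresholds are defined in \cite{GeNi} by means of a stratification of $\Sigma$.
This is a locally finite partition into connected analytic submanifolds of
$M\times\rz$ such that, on each of them, the multiplicity of $\lambda$ as an
eigenvalue of $H_{0}(k)$ is constant, and the function $\lambda$ either is
constant or has no critical point. The set $\tau$ of \emph{thresholds} consists
of the values of $\lambda$ on the strata where it is constant. It is a locally
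finite subset of $\rz$. We need only the following immediate consequence of this
definition.
\begin{description}
\item[(T)] If $(k_{0},\lambda_{0})\in\Sigma$ and $\lambda_{0}\notin\tau$, there
  is a smooth curve $k(t)$ with $k(0)=k_{0}$ such that, for small $t$,
  $\lambda_{0}+t$ is an eigenvalue of $H_{0}(k(t))$ whose multiplicity does not
  depend on $t$.
\end{description}

For an interval $I\Subset\rz\setminus\tau$, Theorem~3.1 of \cite{GeNi} announced
a conjugate operator $A_{I}$ with a Mourre estimate on $I$ and with bounded
iterated commutators. O.~Poisson noticed that this $A_{I}$ need not satisfy
$H_{0}\in\mathcal{C}^{2}(A_{I})$ (see \cite{Poi}). G\'erard and Nier then built
another operator, for which the iterated commutators are bounded and the Mourre
estimate is proved near each energy in $I$ \cite[Theorem~1.1]{GeNiRev}. We prove
their theorem in the following stronger form. We write $\D=\Cc(M;\F)$ and
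$\ad_{A}(B)=[B,iA]$.

\begin{theorem}
\label{th:main}
Let $I\Subset\rz\setminus\tau$ be an interval. There is an operator $\At$,
essentially self-adjoint on $\D$, such that:
\begin{enumerate}
\item[i)] $[H_{0},i\At]\geq\frac{1}{2}\,1_{\overline{I}}(H_{0})$.
\item[ii)] $\ad_{\At}^{n}(H_{0})$ is bounded for every $n\geq1$, and
  $H_{0}\in\mathcal{C}^{\infty}(\At)$.
\item[iii)] $\At$ is a first order differential operator with coefficients in
  $\Cc(M;\mathcal{L}(\F))$, and $\At=\chi(H_{0})\At=\At\chi(H_{0})$ for some
  $\chi\in\Cc(\rz\setminus\tau)$.
\end{enumerate}
\end{theorem}

The inequality \textit{i)} implies, for every Borel set
$\Delta\subset\overline{I}$,
$$
1_{\Delta}(H_{0})[H_{0},i\At]1_{\Delta}(H_{0})\geq\tfrac{1}{2}\,1_{\Delta}(H_{0})\,.
$$
The case $\Delta=[\lambda-\delta,\lambda+\delta]$ is the estimate of
\cite{GeNiRev} (enlarge $I$ slightly first if it is not open). It also implies
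$f(H_{0})[H_{0},i\At]f(H_{0})\geq\frac12f(H_{0})^{2}$ for real $f\in\Cc(I)$,
which is the estimate announced in \cite{GeNi}.

We start from the operator $A_{I}$ of \cite{GeNi}, which is assembled from
locally defined spectral projectors $P_{j}$. From \cite{GeNiRev} we take the
idea that the conjugate operator should commute with each $P_{j}$ where that
projector is used, so that a class of block diagonal operators is stable under
commutation. There this is achieved with a covering adapted to the incidence of
the strata, a connection on each multiple intersection, and a gluing of these
connections. Positivity then has to be proved again.

Here these steps are replaced by one formula. We extend the reflection
$1-2P_{j}$ to a unitary $U_{j}$ over all of $M$ which commutes with $H_{0}$, and
we replace $A_{I}$ by $\frac{1}{2}(A_{I}+U_{j}^{*}A_{I}U_{j})$, once for each
$j$. The covering can be arbitrary, and positivity is automatically preserved.
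That a block diagonal part is an average of unitary conjugates is classical in
matrix analysis \cite{Dav,Bha}. Conjugate operators have been averaged before,
along a unitary dynamics and in order to gain positivity \cite{FRT,Tie}. No
result of \cite{GeNiRev} is used in the proof.

\section{Notations and local construction}
\label{sec:prel}

\subsection{Fields and first order operators}

A \emph{field} on an open set $\omega\subset M$ is a section of
$\mathcal{L}(\F)$ over $\omega$ which is smooth for the operator norm. It acts
on $\Cc(\omega;\F)$ fiber by fiber. A compactly supported field is bounded on
$L^{2}(M;\F)$. A \emph{first order operator} has the local form
$T=\sum_{\ell}a_{\ell}\partial_{k_{\ell}}+b$, where $a_{\ell}$ and $b$ are
fields. Its principal part is \emph{scalar} when the $a_{\ell}(k)$ are multiples
of the identity. In that case $[B,T]$ is a field for every field $B$, and
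$U^{*}TU=T+U^{*}[T,U]$ has the same principal part as $T$ for every unitary
field $U$. Until Section~\ref{sec:op}, commutators are computed on smooth
compactly supported sections.

For $f\in\Cc(\rz)$, the map $k\mapsto f(H_{0}(k))$ is a field. Indeed, the
Cayley transform $C(k)=1-2iR(k)$ is a unitary field. Write
$f(\lambda)=F(\frac{\lambda-i}{\lambda+i})$ with $F$ smooth on the unit circle.
Then $f(H_{0}(k))=\sum_{n\in\zz}\hat{F}(n)C(k)^{n}$, where $\hat{F}(n)$ decays
rapidly and $\|\partial_{k}^{\alpha}C^{n}\|=O((1+|n|)^{|\alpha|})$ locally
uniformly.

Fix an open interval $\tilde{I}$ with
$\overline{I}\subset\tilde{I}\Subset\rz\setminus\tau$, and a real function
$\chi\in\Cc(\rz\setminus\tau)$ equal to $1$ on $\tilde{I}$. We shall work with
the bounded self-adjoint field
$$
h(k)=H_{0}(k)\chi(H_{0}(k))
$$
and return to $H_{0}$ at the very end.

\subsection{Open covering and the operator $A_{I}$}

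This subsection is the construction of \cite{GeNi}, reduced to what we need.

\begin{lemma}
\label{le:local}
Let $(k_{0},\lambda_{0})\in\Sigma$ with $\lambda_{0}\in\overline{I}$. There are
an open set $\omega\ni k_{0}$, an open interval $J\subset\tilde{I}$ containing
$\lambda_{0}$, and a symmetric first order operator $D$ on $\omega$ with scalar
principal part, such that $P(k)=1_{J}(H_{0}(k))$ is a field on $\omega$ and
$$
P(k)\,[h,iD](k)\,P(k)\geq\tfrac{1}{2}P(k)\qquad\text{for all }k\in\omega\,.
$$
\end{lemma}

\begin{proof}
Work in a chart around $k_{0}$ over which $\F$ is trivialized. Choose $J$ with
$\overline{J}\cap\Spec H_{0}(k_{0})=\{\lambda_{0}\}$, and let $\Gamma$ be the
circle with diameter $\overline{J}$. For $k$ in a small ball $\omega$ around
$k_{0}$, the resolvent $(H_{0}(k)-z)^{-1}=R(k)(1-(z+i)R(k))^{-1}$ exists and is
smooth in $(k,z)\in\omega\times\Gamma$. Hence
$P(k)=\frac{1}{2i\pi}\oint_{\Gamma}(z-H_{0}(k))^{-1}dz$ is smooth. Its rank is
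constant, equal to the multiplicity of $\lambda_{0}$ at $k_{0}$.

Let $k(t)$ be the curve given by (T). For small $t$ the eigenspace of
$\lambda_{0}+t$ is contained in $\Ran P(k(t))$ and has the same finite
dimension. Therefore
$$
\big(h(k(t))-\lambda_{0}\big)P(k(t))=t\,P(k(t))\,.
$$
Let $X$ be the constant vector field equal to $k'(0)$. Differentiate at $t=0$
and multiply on the left by $P(k_{0})$. Since
$P(k_{0})(h(k_{0})-\lambda_{0})=0$, we get the Feynman--Hellmann identity
$P(Xh)P=P$ at $k_{0}$. After shrinking $\omega$ we have
$\|P(Xh)P-P\|\leq\frac12$, and so $P(Xh)P\geq\frac12P$, on $\omega$. The
operator $D=ie^{-V}Xe^{V}$ is symmetric with respect to $e^{2V}dk$, and
$[h,iD]=Xh$.
\end{proof}

For each such point $(k_{0},\lambda_{0})$, pick $g\in\Cc(\omega;\rz)$ with
$g(k_{0})>1$. Finitely many of the open sets $\{g>1\}\times J$ cover the compact
set $\Sigma\cap(M\times\overline{I})$. Denote the corresponding data by
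$(\omega_{j},J_{j},P_{j},D_{j},g_{j})$, $1\leq j\leq N$, and extend
$G_{j}=g_{j}P_{j}$ by zero to a field on $M$. Each $G_{j}(k)$ is a function of
$H_{0}(k)$, and the covering property gives
$\sum_{j}G_{j}^{2}\geq1_{\overline{I}}(H_{0})$. Put
$$
A_{I}=\sum_{j=1}^{N}G_{j}D_{j}G_{j}\,.
$$
Since $h$ commutes with $G_{j}$, Lemma~\ref{le:local} yields
\begin{equation}
\label{eq:posA}
[h,iA_{I}]=\sum_{j=1}^{N}G_{j}[h,iD_{j}]G_{j}
\geq\tfrac12\sum_{j=1}^{N}G_{j}^{2}\geq\tfrac12\,1_{\overline{I}}(H_{0})\,.
\end{equation}
The field $[h,iA_{I}]$ has no reason to commute with the $G_{j}$. This is why
the next commutator may be of order one.

\section{Averaging over reflections}
\label{sec:average}

Choose $\theta_{j}\in\Cc(\omega_{j};\rz)$ equal to $1$ on an open neighborhood
$\omega_{j}'$ of $\supp g_{j}$, and set
$$
U_{j}=1+(e^{i\pi\theta_{j}}-1)P_{j}\quad\text{on }\omega_{j}\,,\qquad
U_{j}=1\quad\text{elsewhere}\,.
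$$
This is a unitary field on $M$, equal to the reflection $1-2P_{j}$ on
$\omega_{j}'$. Each $U_{j}(k)$ is a function of $H_{0}(k)$. Hence the $U_{j}$
commute with one another, with $h$, with $1_{\overline{I}}(H_{0})$ and with all
the $G_{\ell}$. For a first order operator or a field $T$ on an open subset of
$M$, define
$$
E_{j}(T)=\tfrac12\big(T+U_{j}^{*}TU_{j}\big)\,,\qquad
E=E_{1}\circ\cdots\circ E_{N}\,.
$$
The maps $E_{j}$ commute. They preserve symmetry, inequalities between bounded
operators, and scalar principal parts. Our conjugate operator is
\begin{equation}
\label{eq:defAt}
\At=E(A_{I})=\sum_{j=1}^{N}G_{j}\,E(D_{j})\,G_{j}\,.
\end{equation}
It is a symmetric first order operator with compactly supported coefficients,
and \eqref{eq:posA} gives
\begin{equation}
\label{eq:posAt}
[h,i\At]=E\big([h,iA_{I}]\big)\geq\tfrac12E\big(1_{\overline{I}}(H_{0})\big)
=\tfrac12\,1_{\overline{I}}(H_{0})\,.
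\end{equation}

Let $\B$ be the set of fields on $M$ which, for every $j$, commute with $P_{j}$
on $\omega_{j}'$. It contains $h$ and $R$.

\begin{proposition}
\label{pr:stable}
If $B\in\B$, then $[B,i\At]$ is a compactly supported field which belongs to
$\B$.
\end{proposition}

\begin{proof}
Since $\supp g_{j}\subset\omega_{j}'$, the field $B$ commutes with every
$G_{j}$. Thus
$$
[B,i\At]=\sum_{j=1}^{N}G_{j}\,[B,iE(D_{j})]\,G_{j}\,.
$$
This is a compactly supported field, because $E(D_{j})$ has a scalar principal
part.

Now fix $j$. As the maps $E_{\ell}$ commute, we can write $\At=E_{j}(T)$ for a
first order operator $T$. On $\Cc(\omega_{j}';\F)$ we have $U_{j}=1-2P_{j}$, and
therefore
$$
\At=P_{j}TP_{j}+(1-P_{j})T(1-P_{j})\,.
$$
So $\At$ commutes with $P_{j}$ on $\omega_{j}'$. The same holds for $B$, and
hence for $[B,i\At]$.
\end{proof}

\section{Properties of $\At$}
\label{sec:op}

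It remains to pass from differential operators to self-adjoint ones. The next
lemma is the classical mollifier argument of Friedrichs \cite{Fri}. We include
the proof because the fibers may have infinite dimension.

\begin{lemma}
\label{le:esa}
A symmetric first order operator $T$ on $M$ with compactly supported
coefficients is essentially self-adjoint on $\D$.
\end{lemma}

\begin{proof}
Let $u\in D(T^{*})$. We must show that $u\in D(\overline{T})$. For
$\varphi\in\Cc(M;\rz)$ the commutator $[T,\varphi]$ is bounded, so
$\varphi u\in D(T^{*})$. Take finitely many such functions, each supported in a
trivializing chart, whose sum $1-\psi$ equals $1$ near the support of the
coefficients. Then $T\psi=0$ on $\D$, which gives $\psi u\in D(\overline{T})$.
We may therefore assume that $u$ has compact support in one chart.

There $T=\sum_{\ell}a_{\ell}\partial_{k_{\ell}}+b$, and $T^{*}u$ is $Tu$ in the
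sense of distributions. Let $\rho_{\varepsilon}$ be a standard mollifier
supported in $\{|k|\leq\varepsilon\}$, and let
$u_{\varepsilon}=\rho_{\varepsilon}*u$, which lies in $\D$ for small
$\varepsilon$. The difference $Tu_{\varepsilon}-\rho_{\varepsilon}*(T^{*}u)$ is
obtained by applying to $u$ the integral kernel
$$
\sum_{\ell}\big(a_{\ell}(k)-a_{\ell}(k')\big)(\partial_{\ell}\rho_{\varepsilon})(k-k')
+\Big(b(k)-b(k')+\sum_{\ell}(\partial_{\ell}a_{\ell})(k')\Big)\rho_{\varepsilon}(k-k')\,.
$$
For $k'\in\supp u$ its norm is at most
$C\varepsilon^{-d}1_{\{|k-k'|\leq\varepsilon\}}$. By Young's inequality,
$\|Tu_{\varepsilon}\|\leq C'$ uniformly in $\varepsilon$. Since
$u_{\varepsilon}\to u$, every $w\in D(T^{*})$ satisfies
$|\langle u,T^{*}w\rangle|=\lim|\langle Tu_{\varepsilon},w\rangle|\leq C'\|w\|$.
Hence $u\in D(T^{**})=D(\overline{T})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
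By Lemma~\ref{le:esa}, $\At$ is essentially self-adjoint on $\D$. We use the
same symbol for its closure. Property \textit{iii)} follows from
\eqref{eq:defAt}, because $J_{j}\subset\tilde{I}$ implies
$\chi(H_{0})G_{j}=G_{j}\chi(H_{0})=G_{j}$.

Let $B\in\B$ be bounded. By Proposition~\ref{pr:stable}, $B'=[B,i\At]$ is again
a bounded element of $\B$. Since $B\D\subset\D$ and $\D$ is a core, $B$
preserves $D(\At)$ and the identity $[B,i\At]=B'$ holds on $D(\At)$.
Consequently, in the strong sense,
$$
e^{-it\At}Be^{it\At}=B+\int_{0}^{t}e^{-is\At}B'e^{is\At}\,ds\,.
$$
By induction, all the $\ad_{\At}^{n}(B)$ are bounded and
$t\mapsto e^{-it\At}Be^{it\At}$ is strongly $\mathcal{C}^{\infty}$. For $B=R$,
this is the definition of $H_{0}\in\mathcal{C}^{\infty}(\At)$ (see \cite{ABG}).

Finally, $[H_{0},i\At]$ is the form
$i\langle H_{0}u,\At w\rangle-i\langle\At u,H_{0}w\rangle$ on
$D(H_{0})\cap D(\At)$, a space which contains the dense subspace $R\D$. By
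\eqref{eq:defAt}, the range of $\At$ lies in the closed subspace
$\Ran1_{\tilde{I}}(H_{0})$, while the range of $H_{0}-h$ is orthogonal to that
subspace. Hence
$$
[H_{0},i\At]=[h,i\At]\,.
$$
Now \textit{i)} is \eqref{eq:posAt}, and the previous paragraph with $B=h$
completes the proof of \textit{ii)}.
\end{proof}

\section{Comments and an example}
\label{sec:comments}

\subsection{Comments}
\begin{description}
\item[a)] On $\omega_{j}'$, the map $E_{j}$ turns a derivative into the
  adiabatic derivative associated with $P_{j}$, which goes back to Kato
  \cite{Kat} and is also the building block of \cite{GeNiRev}. Writing it as an
  average of commuting conjugations makes it global. It also shows that
  correcting for one projector undoes neither the other corrections nor the
  Mourre estimate. This is why we need no counterpart of the geodesically convex
  covering, the ordering of strata, the algebra of projectors or the glued
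  connections of \cite[Propositions~2.1, 2.4, 3.1, 3.3 and Lemma~3.2]{GeNiRev}.
\item[b)] Analyticity serves only to define $\tau$. The proof applies to smooth
  data and to any compact interval $\overline{I}$ such that
  $\Sigma\cap(M\times\overline{I})$ is compact and each of its points lies on a
  curve as in (T). Neither the frontier condition nor the Whitney conditions on
  the strata are used.
\item[c)] The group $e^{it\At}$ preserves $D(H_{0})$, a property often required
  in perturbation theory. Indeed,
  $e^{it\At}u-u=i\At\int_{0}^{t}e^{is\At}u\,ds$ belongs to
  $\Ran1_{\tilde{I}}(H_{0})\subset D(H_{0})$.
\end{description}

\subsection{Example}

The second example of \cite[Section~5.2]{GeNiRev} is
$$
H_{0}(k)=k_{2}+k_{1}(\sigma_{3}+k_{2}\sigma_{1})\,,\qquad k\in\rz^{2}\,,
$$
where $\sigma_{1},\sigma_{3}$ are Pauli matrices. Assumption (iv) fails, but we
only look at two overlapping patches. With $r=(1+k_{2}^{2})^{1/2}$, the
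eigenvalues are $k_{2}\pm k_{1}r$. The first of them has the projector
$P=\frac12(1+r^{-1}(\sigma_{3}+k_{2}\sigma_{1}))$.

On the disc $\omega_{1}=\{|k|<\frac12\}$, which meets the crossing line
$k_{1}=0$, take $P_{1}=1$ and $D_{1}=i\partial_{k_{2}}$. On a small disc
$\omega_{2}$ around $(\frac14,0)$, take $P_{2}=P$ and
$D_{2}=i\partial_{k_{1}}$. Then
$$
[H_{0},iA_{I}]=g_{1}^{2}(1+k_{1}\sigma_{1})+g_{2}^{2}\,rP\,.
$$
The second commutator has the principal part
$-g_{1}^{2}g_{2}^{2}k_{1}[\sigma_{1},P]\partial_{k_{1}}$, so it is unbounded as
soon as $g_{1}g_{2}\not\equiv0$. Since $U_{1}$ is scalar, averaging changes
$[H_{0},iA_{I}]$ only by replacing $\sigma_{1}$ with $E_{2}(\sigma_{1})$. This
field has norm at most $1$, so $1+k_{1}E_{2}(\sigma_{1})\geq\frac12$ on
$\omega_{1}$. On $\omega_{2}'$ it equals $k_{2}r^{-1}(2P-1)$, which commutes
with $P$, and the first order term disappears.

\end{document}
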